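# Random phases and saturation laws in dissipative fractional standard maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dissipative Riemann–Liouville and Caputo fractional standard maps, with nonlinearity $K\gg1$, order $\alpha\in(1,2)$ and dissipation $\gamma\in[0,1]$. Earlier formulas for their average squared action either assume random phases or are fitted to data. We prove the random phase property for the deterministic maps, up to time $K^A$ for every $A$, with the optimal error $O(K^{-1/2})$. For every rational $\alpha$ and almost every $\alpha$, the error drops to $O(K^{-A})$ after a bounded transient, once a fraction $O(K^{-1/2})$ of the initial phases is removed. We deduce explicit expressions for $\langle I_n\rangle$ and $\langle I_n^2\rangle$, with error bounds, for both maps. In the Caputo case, where no expression had been derived, the saturation action scales as $K\gamma^{-\delta}$ with $\delta=\max(0,\alpha-3/2)$, with a logarithmic correction at $\alpha=3/2$.

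## I. Preliminaries

Chirikov's standard map (CSM) describes a periodically kicked rotor [1]. Using a fractional time derivative in the rotor equation leads to maps with memory, the fractional standard maps (fSMs) [2–4]. Fix $1<\alpha<2$ and put
$$\beta=\alpha-1,\qquad q=1-\gamma,\qquad L=K/\Gamma(\alpha),\qquad V_m=m^\beta-(m-1)^\beta .$$
The dissipative Riemann–Liouville map (dRL-fSM) [5,6] is
$$I_{n+1}=qI_n-K\sin\theta_n,\qquad \theta_{n+1}=\frac1{\Gamma(\alpha)}\sum_{i=0}^nV_{n-i+1}I_{i+1}.\tag{1}$$
With $U_1=1$ and $U_m=m^{\beta-1}-(m-1)^{\beta-1}$ for $m\ge2$, the dissipative Caputo map (dC-fSM) [6] is
$$I_{n+1}=qI_n-\frac K{\Gamma(\beta)}\sum_{i=0}^nU_{n-i+1}\sin\theta_i,\qquad \theta_{n+1}=\theta_n+I_0-L\sum_{i=0}^nV_{n-i+1}\sin\theta_i.\tag{2}$$
Brackets $\langle\cdot\rangle$ denote the average over a uniform initial phase $\theta_0$ at fixed $I_0$.

Méndez-Bermúdez and Aguilar-Sánchez [6] estimated $\langle I_n^2\rangle$ for map (1) by treating the phase as uniform and uncorrelated with the action, as in Refs. [7,8]. For map (2) they left the derivation open and fitted the saturation exponent by $\delta\approx0.0034\,e^{5\alpha/2}$. The growth law of map (2) at $\gamma=0$ was also obtained by fitting [9].

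We know of no proof of the random phase assumption for an fSM. For the CSM it has the corrections found by Rechester and White [10]. Blumenthal, De Simoi and Zhang [11] proved for the CSM a correlation bound $O(K^{-1/2}+nK^{-3/4})$ and a Gaussian law for $n=o(K^{1/4})$. The time restriction comes from orbits passing near $\cos\theta=0$, where expansion is lost. External noise can overcome this loss [12]. The recent preprints on positive entropy of the CSM [13] concern the area-preserving map without memory.

This paper has two aims. The first is to show that fractional memory supplies its own noise, so that the phases stay random for every polynomial time. The second is to compute the resulting statistics of the action.

The proof borrows several ideas. A weighted sum over a chaotic past is known to have a smooth law in certain solenoidal attractors [14]. Our branches are a form of Dolgopyat's standard pairs, as used in Ref. [11]. The treatment of critical passages follows methods from localization theory [15]. The Fourier estimates combine the paths of Ref. [10] with Weyl differencing in many variables [16].

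## II. The phases of the dissipative fractional standard maps

Throughout, $K$ is sufficiently large. Constants may depend on $\alpha$ and on fixed integer parameters, but not on $K$, $\gamma$, $I_0$ or the time. Vectors carry the maximum norm, and $O(L^{-\infty})$ means $O(L^{-B})$ for every $B$.

Call $\alpha$ *Diophantine* if, for infinitely many $P$, there are $c>0$ and $\eta\ge1$ such that
$$\Big|\sum_{m=1}^P\ell_m m^\beta\Big|\ge c|\ell|^{-\eta}\qquad\text{for all }\ell\in\mathbb Z^P\text{ with }\ell_P\ne0.\tag{3}$$
By Lemma 2 below, this includes every rational $\alpha$ and almost every $\alpha$.

**Theorem 1.** *Consider either map and an integer $A\ge1$. Let $k=(k_j)$ be any nonzero integer sequence supported in $[0,K^A]$ with $\sum|k_j|\le A$. Let $n(k)$ be the last index in its support.*

*(a) For every $\alpha\in(1,2)$,*
$$|\langle e^{ik\cdot\theta}\rangle|\le CK^{-1/2}.$$

*(b) If $\alpha$ is Diophantine, there are a constant $n_1$ and a set $\Omega$ of initial phases, independent of $k$ and of probability at least $1-CK^{-1/2}$, such that the average over $\Omega$ satisfies*
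$$|\langle e^{ik\cdot\theta}\rangle_\Omega|\le CK^{-A}\qquad\text{whenever }n(k)>n_1.$$

The exponent in (a) cannot be improved, since $|\langle e^{i\theta_1}\rangle|=|J_0(L)|$ for map (1).

The proof has three parts. Where the past of an orbit is expanding, the current phase has a smooth conditional law (Sec. II B). After a further bounded run of noncritical steps, the memory randomizes a whole block of later phases (Sec. II C). A loss of expansion in such a block is then very unlikely, so the argument can be continued (Sec. II D).

### A. The memory kernel

We do not reduce the phases modulo $2\pi$. They are then entire functions of $t=\theta_0$, which we sample from $J=[\pi/2,5\pi/2)$. Both maps give
$$\theta_n=b_n-L\sum_{i<n}a_{n-i}\sin\theta_i,\qquad a_m=\sum_{l=1}^m\rho^{m-l}V_l,\tag{4}$$
with $b_0=t$. For map (1), $\rho=q$ and $b_n=qI_0a_n/\Gamma(\alpha)$ when $n\ge1$. For map (2), $\rho=1$ and $b_n=t+nI_0$. Note that $a_1=1$ and $a_m-\rho a_{m-1}=V_m$, where $a_m=0$ for $m\le0$.

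The first lemma is a case of Kaluza's results on reciprocal power series [17].

**Lemma 1.** *Let $\mathcal V(z)=\sum_{m\ge0}V_{m+1}z^m$. Then $1/\mathcal V(z)=1-\sum_{l\ge1}f_lz^l$, with $f_l\ge0$ and $\sum f_l\le1$. For $l\ge2$ we have $f_l=\int_0^1s^{l-2}d\sigma(s)$, where $\sigma$ is a positive measure with infinite support.*

*Proof.* The identity
$$V_{m+1}=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty e^{-mx}(1-e^{-x})x^{-1-\beta}dx$$
shows that $V_{m+1}$ is the $m$th moment of a probability measure on $[0,1]$. In its $L^2$ space, let $\mathsf T$ be multiplication by the variable, let $\mathsf P$ be the projection orthogonal to the constants, and put $\phi=\mathsf{PT}1$. Then $\mathcal V(z)=(1,(1-z\mathsf T)^{-1}1)$, and the Schur complement formula gives
$$1/\mathcal V(z)=1-V_2z-z^2\big(\phi,(1-z\mathsf{PTP})^{-1}\phi\big).$$
Take for $\sigma$ the spectral measure of $\mathsf{PTP}$ at $\phi$. Positivity of $\mathcal V$ on $(0,1)$ gives $\sum f_l\le1$. If $\sigma$ had finite support, $\mathcal V$ would be rational. This contradicts $\mathcal V(z)\sim\Gamma(\alpha)(1-z)^{-\beta}$ as $z\to1$. ∎

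Write $(1-\rho z)/\mathcal V(z)=1+\sum_{l\ge1}\kappa_lz^l$. Multiplying the generating function of Eq. (4) by this series yields
$$\theta_{j+1}+L\sin\theta_j+\sum_{i=1}^j\kappa_{j+1-i}\theta_i+\tilde\kappa_j\theta_0=\text{a number independent of }t.\tag{5}$$
For map (1), $\tilde\kappa_j=0$. For map (2), $\tilde\kappa_0=-1$ and $\tilde\kappa_j=f_j$ when $j\ge1$. In both cases $\sum_l|\kappa_l|+|\tilde\kappa_j|\le4$.

**Lemma 2.** *Every rational $\alpha\in(1,2)$, and almost every $\alpha\in(1,2)$, is Diophantine.*

*Proof.* Let $\beta$ have denominator $v\ge2$, and let $P>v$ be prime. The field generated by the numbers $m^{1/v}$ with $m<P$ is unramified at $P$, so it does not contain $P^\beta$. The sum in Eq. (3) is therefore a nonzero algebraic integer in a fixed number field. Its conjugates are $O(|\ell|)$ and its norm has modulus at least one, which gives Eq. (3).

For general $\beta$, call the sum $\varphi(\beta)$. Invertibility of the Vandermonde matrix of the numbers $\ln m$ gives $\max_{0\le j<P}|\varphi^{(j)}|\ge c|\ell|$. All derivatives up to order $P$ are $O(|\ell|)$. Thus $[0,1]$ splits into boundedly many intervals, on each of which one derivative of order less than $P$ is bounded away from zero. It follows that $\{|\varphi|<\epsilon\}$ has measure $O(\epsilon^{1/P})$. Apply the Borel–Cantelli lemma with $\epsilon=|\ell|^{-P(P+1)}$, and discard the countably many zeros of these functions. ∎

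### B. Inverse branches

Put $\Lambda=L^{1/2}$ and fix an integer $N\ge1$. For $i>N$, let $\mathsf H_i$ be the matrix of the linearization of Eq. (5), restricted to rows and columns $i-N,\dots,i+N-1$. Its $(j,l)$ entry is $L\cos\theta_j+\kappa_1$ for $l=j$, is $1$ for $l=j+1$, is $\kappa_{j+1-l}$ for $l<j$, and is zero otherwise.

Set $\Delta_i=L^{-2N}\det\mathsf H_i$. This polynomial has bounded coefficients and is affine in each of the $2N$ cosines. Their product has coefficient one. Since $\sup_{u\in\mathbb R}\int_J|\cos x-u|^{-1/3}dx<\infty$, integrating one variable at a time bounds the integral of $|\Delta_i|^{-1/3}$ over the torus $\mathbb T^{2N}$. Hence
$$\operatorname{vol}\{|\Delta_i|\le2L^{-N/4}\}\le CL^{-N/12}.\tag{6}$$

Call a time $i$ *free* if $|\cos\theta_i|\ge100/\Lambda$, and *regular* if $i>N$ and $|\Delta_i|\ge L^{-N/4}$. Call $t$ *admissible at time $m$* if each $i<m$ is free, or is regular with $i\le m-2N$.

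**Lemma 3.** *If $t$ is admissible at time $m$, then $\theta_m$ has a holomorphic inverse $\tau$ on the disc $|\xi-\theta_m(t)|<20$, with $\tau(\theta_m(t))=t$ and*
$$|(\theta_i\circ\tau)'|\le\Lambda^{i-m}\qquad(0\le i\le m).\tag{7}$$

*Proof.* Let $\mathcal U$ be the compact set of complex $t'$ with $|\theta_i(t')-\theta_i(t)|\le20\Lambda^{i-m}$ for all $i\le m$. At a point of $\mathcal U$, put $Z=\max_{j\le m}\Lambda^{-j}|\theta_j'|\ge1$. We show that no $i<m$ attains this maximum.

If $i$ is free at $t$, then $|\cos\theta_i|\ge50/\Lambda$ on $\mathcal U$. Differentiating Eq. (5) gives $50\Lambda|\theta_i'|\le5\Lambda^{i+1}Z$, as required.

Otherwise $i$ is regular and $i\le m-2N$. On $\mathcal U$ the quantity $\Delta_i$ changes by $O(L^{-N/2})$, so $|\Delta_i|\ge L^{-N/4}/2$. By Cramer's rule, all entries of $\mathsf H_i^{-1}$ are $O(L^{N/4})$. The entry in row $i$ and the last column is $O(L^{-3N/4})$. Indeed, its cofactor is block triangular, with one $N\times N$ block of entries $O(L)$ and one triangular block with unit diagonal.

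Equation (5) expresses $\mathsf H_i\theta'$ as $-\theta'_{i+N}$ in the last row, plus terms from earlier times of size at most $4\Lambda^{i-N}Z$ in each row. Therefore
$$\Lambda^{-i}|\theta_i'|\le C\big(L^{-3N/4}\Lambda^N+L^{N/4}\Lambda^{-N}\big)Z<Z.$$

Thus $\theta_m'\ne0$ and $|\theta_i'/\theta_m'|\le\Lambda^{i-m}$ throughout $\mathcal U$. Continue the local inverse along rays from $\theta_m(t)$. These bounds prevent it from reaching the boundary of $\mathcal U$ before radius $20$. ∎

The *branch* through $t$ at time $m$ is the image under $\tau$ of the translate of $J$, by a multiple of $2\pi$, that contains $\theta_m(t)$. We need three properties of branches.

**(i)** Branches at the same time coincide or are disjoint, by uniqueness of the inverse. They lie in $J$, because $\cos\theta_0\ne0$ on them when $m\ge1$. If all times before $m$ are free, the branches through $t$ at times $0,\dots,m$ are nested, for the same reason applied to $\cos\theta_i$.

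**(ii)** By Koebe's distortion theorem, the conditional density of $\xi=\theta_m$ on a branch is bounded, and so is each of its derivatives.

**(iii)** On a branch, write $x_j=\theta_{m+j}$. Then
$$x_j=h_j(x_0)-L\sum_{i=0}^{j-1}a_{j-i}\sin x_i,\qquad |h_j'|\le4^j,\tag{8}$$
where $h_j$ is holomorphic on the disc of Lemma 3. To obtain the bound, note that $\theta_0,\dots,\theta_m,h_1,h_2,\dots$ solves Eq. (5) with the sine terms deleted from time $m$ on, and use Eq. (7).

### C. The noise generated by the memory

Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi(x)=\chi_0(L^{1/20}|\cos x|)$.

Fix a branch, and translate $x_0$ by a multiple of $2\pi$ so that it ranges over $J$. Let $\varrho$ be any function on $J$ whose derivatives of each order, including zero, are $O(1)$. The action of times $0,\dots,D$ and of the earlier past on the next $p$ phases is described by
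$$y_j=h_j(x_0)-L\sum_{i=0}^Da_{j-i}\sin x_i\qquad(D<j\le D+p).$$
For $k=(k_{D+1},\dots,k_{D+p})\in\mathbb Z^p$, define
$$S(k)=\int_J\varrho(x_0)\prod_{i=0}^D\chi(x_i)\,e^{ik\cdot y}\,dx_0 .$$

**Lemma 4.** *Given $p,B\ge1$, every sufficiently large fixed $D$ satisfies*
$$\sum_{0<|k|\le L^B}|S(k)|\le C.$$
*If $\alpha$ is Diophantine, the bound can be replaced by $CL^{-B}$.*

*Proof.* **Step 1: every frequency acts on many earlier phases.** Put $\psi_j=-k_j$ for $D<j\le D+p$, and $\psi_j=0$ for larger $j$. Determine $\psi_1,\dots,\psi_D$ from the unit triangular system
$$\sum_{j>i}a_{j-i}\psi_j=0\qquad(0\le i<D).\tag{9}$$
Then $|\psi|\le C|k|$. The sequence $\nu_i=\sum_{j>i}V_{j-i}\psi_j$, $i\ge0$, is nonzero and is supported in $[D-1,D+p-1]$. Inverting this relation by Lemma 1 gives
$$\psi_j=-\int s^{D-2-j}\,\Pi(s)\,d\sigma(s)\quad(1\le j\le D-2),\qquad \Pi(s)=\sum_{l=0}^p\nu_{D-1+l}s^l.$$
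If $p+1$ consecutive values vanished, then $\int s^e\Pi^2d\sigma=0$ for some $e\ge0$. This is impossible because $\sigma$ has infinite support. By homogeneity and compactness in $k/|k|$ and $\rho\in[0,1]$, there is a set $\mathcal D\subset[1,D-2]$ of $D_1=\lfloor(D-2)/(p+1)\rfloor$ indices with
$$|\psi_j|\ge c|k|\qquad(j\in\mathcal D).\tag{10}$$

**Step 2: reduction to lattice sums.** Fix $x_D\in J$, and regard $x=(x_0,\dots,x_{D-1})\in J^D$ as independent variables. Set
$$\Psi_j=x_j-h_j(x_0)+L\sum_{i<j}a_{j-i}\sin x_i\qquad(1\le j\le D).$$
Orbits modulo $2\pi$ correspond to $\Psi\in2\pi\mathbb Z^D$. Along them $|dx_D/dx_0|=|\det\partial_x\Psi|$, by Cramer's rule. By Eq. (9), $k\cdot y$ equals $\Theta-\sum_{j\le D}\psi_j\Psi_j$ up to a function of $x_D$, where
$$\Theta(x)=-\sum_{j=1}^{D+p}\psi_jh_j(x_0)+\sum_{j=1}^{D-1}\psi_jx_j.$$
Changing the integration variable from $x_0$ to $x_D$, it is enough to bound, uniformly in $x_D$,
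$$\sum_{x:\ \Psi(x)\in2\pi\mathbb Z^D}\frac{\varrho(x_0)\prod_{i<D}\chi(x_i)}{|\det\partial_x\Psi|}\,e^{i(\Theta-\psi\cdot\Psi)}.\tag{11}$$
The coordinates introduced next also show that the determinant is nonzero where the numerator is.

Use a product Whitney partition of unity to split the support into $O(\ln^DL)$ boxes. In each box the signs of the cosines are fixed, and
$$\sin x_i=u_i+r_iv_i,\qquad |v_i|\le1,\qquad r_i=(1-|u_i|)/10\ge cL^{-1/10}.$$
The cutoffs have bounded derivatives in $v$. The function $x_i=X_i(v_i)$ is holomorphic for $|v_i|<10$ and stays within distance $2$ of $X_i(0)$. In particular, $X_0$ stays in the domain of the $h_j$. For odd $l$, $\arcsin^{(l)}u$ is positive and comparable to $(1-|u|)^{1/2-l}$. Hence
$$|X_i^{(l)}|\ge cL^{-1/20}\quad\text{on }[-4,4]\qquad(l\text{ odd}).\tag{12}$$

Let $\mathsf A=(a_{j-i})_{1\le j\le D,\,0\le i<D}$, which is unit triangular, and let $\mathsf R=\operatorname{diag}(r_i)$. Then $\Psi=L\mathsf{AR}v+E(v)$, with $E(v)-E(0)=O(1)$ on the complex polydisc of radius $9$. The coordinate
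$$w=(L\mathsf{AR})^{-1}(\Psi-E(0))=v+O(L^{-9/10})$$
therefore has a holomorphic inverse on the polydisc of radius $8$. There,
$$\Theta=\Theta_0(w_0)+\sum_{j=1}^{D-1}\psi_jX_j(w_j)+O(|k|L^{-9/10}),\tag{13}$$
with a holomorphic remainder. On smaller polydiscs, all derivatives of $\Theta$ of positive order are $O(|k|)$.

The contribution of one box to Eq. (11) is
$$Q=|\mathcal L|\sum_{w\in w^0+\mathcal L}G(w)e^{i(\Theta-\psi\cdot\Psi)},\qquad \mathcal L=2\pi(L\mathsf{AR})^{-1}\mathbb Z^D.$$
Here $|\mathcal L|$ is the covolume, and $G$ is supported in $[-2,2]^D$ with bounded derivatives of every order. The lattice has a cell of diameter $O(L^{-9/10})$. Also, $\Psi$ is affine in $w$, and
$$|\nabla_w(\ell\cdot\Psi)|\ge cL^{9/10}|\ell|\qquad(\ell\in\mathbb R^D).\tag{14}$$

**Step 3: frequencies $|k|\le L^{3/5}$.** Poisson summation gives
$$Q=\sum_{\ell\in\mathbb Z^D}\int G\,e^{i[\Theta+(\ell-\psi)\cdot\Psi]}dw.$$
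By Eq. (14) and integration by parts, the terms with $\max_{j\le D}|\ell_j-\psi_j|\ge1/2$ add up to $O(L^{-\infty})$. At most one $\ell$ remains, and it is the same for all boxes. Extend it by $\ell_j=\psi_j$ for $j>D$.

Add the boxes and return to the variables $x$. The integral now factorizes. The factor in $x_0$ is bounded, and for $1\le j<D$ the factor in $x_j$ is
$$\int_J\chi(x)e^{i(\ell_jx+\lambda_j\sin x)}dx,\qquad \lambda_j=L\sum_{i>j}a_{i-j}\ell_i.\tag{15}$$
Since $\chi$ has bounded variation, van der Corput's lemma [18] bounds this by $C(1+|\ell_j|)^{-1/3}$. One uses the first derivative test if $|\lambda_j|\le|\ell_j|/2$, and the second or third otherwise. Equation (10) now gives
$$|S(k)|\le C|k|^{-D_1/3}+O(L^{-\infty}).\tag{16}$$
For large $D$, the sum over this range of $k$ is bounded.

Suppose that $\alpha$ is Diophantine. Choose $P\ge p+2$ and $\eta$ as in Eq. (3), and only then choose $D\ge P$. Let $j_*$ be the last index with $k_{j_*}\ne0$, and put $j=j_*-P\in[1,D-2]$. Then
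$$|\lambda_j-\rho\lambda_{j+1}|=L\Big|\sum_{m=1}^P\ell_{j+m}V_m\Big|\ge cL|k|^{-\eta},$$
because the sum is an integer combination of $1^\beta,\dots,P^\beta$ with last coefficient $-k_{j_*}$.

If $|k|\le L^{1/(4\eta)}$, one of $|\lambda_j|,|\lambda_{j+1}|$ is at least $cL^{3/4}$, while $|\ell|\le CL^{1/4}$. As $|\cos x|\ge L^{-1/20}$ on the support of $\chi$, integration by parts makes the corresponding factor (15) $O(L^{-\infty})$. For the remaining $k$ in this range, Eq. (16) sums to $O(L^{-B})$ when $D$ is large.

**Step 4: frequencies $L^{3/5}<|k|\le L^B$.** Write $|k|=L^{1/2+b}$, so that $b>1/10$. Choose an even integer $d\in[10b,20b]$ and put $\epsilon=L^{-b/d}$. Then
$$2\le d\le20B,\qquad L^{-1/10}\le\epsilon\le L^{-1/20},\qquad |k|\epsilon^d=L^{1/2}.$$
Average the sum $Q$ over translations in $\mathcal L\cap[-\epsilon,\epsilon]^D$ and apply the Cauchy–Schwarz inequality. Doing this $d$ times gives
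$$|Q|^{2^d}\le C\,\mathbb E|Q_z|.$$
Here $z=(z^1,\dots,z^d)$ has independent entries, each the difference of two independent uniform translations. The normalized lattice sum $Q_z$ has a product of translates of $G$ and $\overline G$ as amplitude. Its phase $\Theta_z$ is the $d$-fold difference of $\Theta$ with steps $z^1,\dots,z^d$. The affine term has disappeared because $d\ge2$.

All derivatives of $\Theta_z$ are $O(L^{1/2})$. By Poisson summation and Eq. (14), $Q_z$ equals the corresponding integral up to $O(L^{-\infty})$.

Suppose some $j\in\mathcal D$ satisfies $|z_j^l|\ge\epsilon L^{-1/(10d)}$ for every $l$. Equations (10), (12) and (13), with the mean value theorem, give
$$|\partial_j\Theta_z|\ge cL^{1/2-1/10-1/20}=cL^{7/20}$$
on the support of the amplitude. Each integration by parts in $w_j$ gains a factor $L^{1/2}/L^{7/10}$. Hence $Q_z=O(L^{-\infty})$.

In the opposite case, each $j\in\mathcal D$ has a step with $|z_j^l|<\epsilon L^{-1/(10d)}$. This length is much larger than a lattice cell, so lattice points can be counted by volume. The case therefore has probability $O(L^{-D_1/(10d)})$. Since $Q_z=O(1)$ always,
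$$|S(k)|\le C(\ln L)^D\,L^{-D_1/(10d\,2^d)}.$$
There are $O(L^{pB})$ frequencies, and $d\le20B$ does not grow with $D$. Taking $D$ large completes the proof. ∎

For a function on a torus, let $\|F\|$ be the sum of its supremum and its Lipschitz constant, and let $\bar F$ be its uniform mean.

**Lemma 5.** *Given integers $p,B\ge1$, there is an integer $M=M(p,B,N)$ with the following property. Let $H$ be a periodic function of $\theta_0,\dots,\theta_{n-M-1}$, let $F$ be a periodic function of $\theta_n,\dots,\theta_{n+p-1}$, and put $\mathcal X=\prod_{n-M\le i<n}\chi(\theta_i)$. Assume that every $i<n-M$ is free or regular wherever $H\mathcal X\ne0$. If $H,F\ge0$, then*
$$\langle H\mathcal XF\rangle\le C\langle H\rangle\bar F+CL^{-B}\|H\|\|F\|.\tag{17}$$
*If instead $\bar F=0$ and $\alpha$ is Diophantine, then*
$$|\langle H\mathcal XF\rangle|\le CL^{-B}\|H\|\|F\|.\tag{18}$$

*Proof.* Take $D$ from Lemma 4 with $B'=2(B+p)$ in place of $B$. Put $M=D+1+2N+2B$ and $m=n-D-1$. Every point with $H\mathcal X\ne0$ is admissible at time $m$, so these points are covered by disjoint branches.

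By Eq. (7), $H$ differs from its mean on each branch by at most $CL^{-B}\|H\|$. The factors $\chi(\theta_i)$ with $i<m$ have bounded derivatives in $\theta_m$, by Eq. (7) and Cauchy's estimates. We include them, together with the conditional density, in $\varrho$.

The last $p$ phases are obtained from $y$ through $x_j=y_j-L\sum_{D<i<j}a_{j-i}\sin x_i$. This map of $\mathbb T^p$ preserves volume and has Lipschitz constant $O(L^p)$. Regard $F$ as a function of $y$ and replace it by its Fejér mean of degree $\lfloor L^{B'}\rfloor$. The error is $O(L^{-B}\|F\|)$. The Fourier coefficients are bounded by the mean of $|F|$, and the constant term is $\bar F$. Apply Lemma 4 and sum over the branches. ∎

### D. Proof of Theorem 1

Put $T=\lfloor K^A\rfloor$, $N=24A$ and $B=15A$, and write $M(p)=M(p,B,N)$. Define
$$p_1=N+1,\qquad p_{l+1}=p_l+M(p_l+N)+2N,\qquad R=p_{81A+2},\qquad n_0=2R+N.$$
All of these except $T$ are independent of $K$.

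**Labels.** We express a partition of unity through auxiliary labels, which do not affect the orbit. Put
$$\omega_i=\chi_0(\Lambda|\cos\theta_i|/100)\quad(i\le n_0),\qquad \omega_i=\chi_0(L^{N/4}|\Delta_i|)\quad(i>n_0).$$
Given $t$, label the times independently as *plain*, *critical* or *lost*, with respective probabilities
$$\chi(\theta_i),\qquad(1-\chi(\theta_i))\,\omega_i,\qquad(1-\chi(\theta_i))(1-\omega_i).$$
A time that is not lost is free or regular. If it is at most $n_0$, it is free.

Let $\mathcal T$ be the first $n$ such that $n$ is lost or $(n-R,n]$ contains more than $40A$ nonplain times. We claim that
$$\mathbb P(\mathcal T\le n_0)\le CL^{-1/2},\qquad \mathbb P(\mathcal T=n)\le CL^{-2A}\quad(n_0<n\le T),\tag{19}$$
$$\mathbb P(\mathcal T\ge n,\ n\text{ is not free})\le CL^{-1/2}\qquad(n\le T).\tag{20}$$

**Times $n\le n_0$.** If $\mathcal T\ge n$, all earlier times are free. By property (ii), the probability of this event together with $|\cos\theta_n|\le200/\Lambda$ is $O(L^{-1/2})$. This proves Eq. (20) in this range and bounds the probability of stopping at a lost time.

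Next prescribe nonplain times $i_1<\dots<i_{40A+1}=n$. Let $\mathcal U_j$ be the union of the branches at time $i_j$ through the initial phases for which these labels and $\mathcal T\ge n$ are possible. Nesting and Eq. (7) give
$$\mathcal U_{j+1}\subset\mathcal U_j\cap\{|\cos\theta_{i_j}|\le3L^{-1/20}\}.$$
By property (ii), each prescribed time thus costs a factor $CL^{-1/20}$. There are boundedly many choices of these times, so the first bound in Eq. (19) follows.

**Factorization for $n>n_0$.** On $\{\mathcal T\ge n\}$, the interval $(n-2R,n)$ contains at most $80A$ nonplain times. Fix one of the boundedly many compatible label patterns on $(n-2R,n]$. Call a time in this window *special* if it is nonplain or equals $n$. We allow up to $A$ further special times, for use in part (b).

Let $J_l=(n+N-p_l,n+N]$. One of the $81A+1$ sets $J_{l+1}\setminus J_l$ contains no special time. Divide it, from left to right, into a buffer of $N$ times, a *run* of $M(p_l+N)$ times, and a second buffer of $N$ times. Call the second buffer together with $J_l$ the *block*.

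With the pattern fixed, the condition $\mathcal T\ge n$ restricts only labels up to time $n-2R$. The label probability at a plain time $i$ involves only $\theta_i$. At any other time it involves only phases within distance $N$. Hence the conditional probability, given $t$, of the pattern together with $\mathcal T\ge n$ has the form $H\mathcal XF$ of Lemma 5. Here $\mathcal X$ comes from the run, $F$ from the block, and $H$ from earlier times.

No time before the run is lost, so the hypothesis of Lemma 5 holds. Each label probability has Lipschitz constant $O(L^{N/4})$, and the probability of an event has Lipschitz constant at most the sum of those of the labels involved. Thus $\|H\|\le CL^{A+N/4}$ and $\|F\|\le CL^{N/4}$. The error terms in Eqs. (17) and (18) are $O(L^{-2A})$.

**Times $n>n_0$.** If $n$ is lost, Eq. (6) gives $\bar F\le CL^{-2A}$, and Eq. (17) gives the required bound. To prove Eq. (20), multiply $F$ by $1-\chi_0(\Lambda|\cos\theta_n|/100)$, so that $\bar F\le CL^{-1/2}$.

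It remains to treat patterns with more than $40A$ nonplain times in $(n-R,n]$. If the block contains $j$ nonplain times, then $\bar F\le CL^{-j/20}$. Apply Eq. (17). If a nonplain time of $(n-R,n]$ remains in $H$, let $n'$ be the last one. Drop the factors after $n'$, which only increases $H$, and repeat the factorization at $n'$. The new run and buffers still lie in $(n-2R,n]$. After boundedly many repetitions, every nonplain time of $(n-R,n]$ has contributed a factor $L^{-1/20}$. The total is $O(L^{-2A})$, which completes the proof of Eq. (19).

**Part (a).** Write $n=n(k)$. The average vanishes if $n=0$, so let $n\ge1$. By Eqs. (19) and (20), outside probability $O(L^{-1/2})$ no time up to $T$ is lost and the last $2N$ times before $n-1$ are free. Branches at time $n-1$ therefore cover all of $J$ except a set of measure $O(L^{-1/2})$.

On such a branch, Eqs. (7) and (8) give $k\cdot\theta=-k_nL\sin\xi+\varphi(\xi)$ with $\varphi'=O(1)$. Van der Corput's first and second derivative tests bound the conditional average by $CL^{-1/2}$.

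**Part (b).** Put $W_j(t)=\mathbb P(\mathcal T>j\mid t)$ and $n_1=n_0+N$. For $n=n(k)>n_1$, Eq. (19) gives
$$\langle W_T\rangle\ge1-CL^{-1/2},\qquad \langle|W_{n-N}-W_T|\rangle\le CL^{-A}.$$
Expand $W_{n-N}e^{ik\cdot\theta}$ over the label patterns on $(n-2R,n-N]$, and declare the times in the support of $k$ special. Each term factorizes as above. The label probabilities now involve only phases before time $n$. Hence $F$ depends on $\theta_n$ only through $e^{ik_n\theta_n}$, and $\bar F=0$. Equation (18) yields
$$\langle W_Te^{ik\cdot\theta}\rangle=O(L^{-A}).$$

Finally, split $J$ into intervals on which every $\theta_j$ with $j\le T$ varies by at most $K^{-A}$. In each interval keep a subinterval whose length is the integral of $W_T$ over it. Their union $\Omega$ has the required properties. ∎

### E. From the phases to the action

The action equations in (1) and (2) are linear in $I$, and their solutions are
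$$I_n=q^nI_0-K\sum_{i<n}g_{n-i}\sin\theta_i,\tag{21}$$
where
$$g_m^{\rm RL}=q^{m-1},\qquad g_m^{\rm C}=\frac1{\Gamma(\beta)}\Big[m^{\beta-1}-\gamma\sum_{l=1}^{m-1}q^{m-1-l}\,l^{\beta-1}\Big].\tag{22}$$
Both sequences are bounded uniformly in $\gamma$. Put
$$G_n=\sum_{m\le n}|g_m|,\qquad \Sigma_n=\sum_{m\le n}g_m^2,\qquad Y_n=\frac{I_n-q^nI_0}{K\sqrt{\Sigma_n/2}}.$$

**Theorem 2.** *Let $A\ge1$ and $s\ge2$ be integers, and let $1\le n\le K^A$. For every $\alpha\in(1,2)$,*
$$\langle I_n\rangle=q^nI_0+O(K^{1/2}G_n),\qquad \langle I_n^2\rangle=\Big(q^{2n}I_0^2+\frac{K^2}2\Sigma_n\Big)\big(1+O(\varepsilon)\big),\tag{23}$$
*with $\varepsilon=K^{-1/2}G_n^2/\Sigma_n$. For Diophantine $\alpha$ the following also hold.*

*(a) There is a set $\Omega$ of probability $1-O(K^{-1/2})$, independent of $n$, on which the first $s$ moments of $Y_n$ differ by $O(K^{-1/2})$ from their values for independent uniform phases. In particular, the formula for $\langle I_n^2\rangle_\Omega$ holds with $\varepsilon=K^{-1/2}$.*

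*(b) If $K\to\infty$ and $\Sigma_n\to\infty$, the law of $Y_n$ over all initial phases tends to the standard Gaussian.*

*Proof.* Theorem 1(a) gives $\langle\sin\theta_i\rangle=O(K^{-1/2})$ and $\langle\sin\theta_i\sin\theta_j\rangle=\delta_{ij}/2+O(K^{-1/2})$. Insert these in Eq. (21). The cross term is handled by $2|q^nI_0|K\sqrt{\Sigma_n}\le q^{2n}I_0^2+K^2\Sigma_n$. This proves Eq. (23).

For (a), apply Theorem 1 with $sA$ in place of $A$, and expand $Y_n^j$, $j\le s$, in exponentials. The terms with $k=0$ give the moment for independent phases. Since $G_n^2\le n\Sigma_n$, the terms with $n(k)>n_1$ contribute $O(n^{s/2}K^{-sA})=O(K^{-1})$.

Every other exponential has average $O(K^{-1/2})$ over $\Omega$, by Theorem 1(a) and the size of $\Omega$. In these terms, each time after $n_1$ that occurs does so at least twice. Their coefficients have bounded absolute sum: a repeated index contributes at most $\sum g_m^2/\Sigma_n=1$, and a single index at most $\sqrt{n_1+1}$.

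For (b), note that $\max_m g_m^2/\Sigma_n\to0$, so the moments for independent phases tend to the Gaussian moments. Let $s\to\infty$ slowly enough that the errors in (a) and the probability of the complement of $\Omega$ still tend to zero. The method of moments gives the claim. ∎

## III. The dissipative Riemann–Liouville fractional standard map

From here on $1\le n\le K^A$ and $n_\gamma=\min(n,1/\gamma)$.

### A. Average action

Here $G_n\le n_\gamma$, so for every $\alpha\in(1,2)$,
$$\langle I_n\rangle_{\rm dRL}=(1-\gamma)^nI_0+O(K^{1/2}n_\gamma).$$

### B. Average squared action

Summing the geometric series for $\Sigma_n$ gives
$$\langle I_n^2\rangle_{\rm dRL}=\Big[(1-\gamma)^{2n}I_0^2+\frac{K^2}{2}\,\frac{1-(1-\gamma)^{2n}}{2\gamma-\gamma^2}\Big]\big(1+O(\varepsilon)\big).\tag{24}$$
At $\gamma=0$ the last fraction is read as $n$. Since $G_n^2/\Sigma_n\le2n_\gamma$, there are two cases.

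**(i)** For every $\alpha$, and averaging over all initial phases, one may take $\varepsilon=K^{-1/2}n_\gamma$. This is small at all the times considered when $\gamma\gg K^{-1/2}$.

**(ii)** For Diophantine $\alpha$, and averaging over $\Omega$, one may take $\varepsilon=K^{-1/2}$ for every $\gamma\in[0,1]$.

The formulas of Ref. [6] result from replacing $(1-\gamma)^n$ by $e^{-\gamma n}$ and $(1-\gamma)^{2n}$ by $e^{-(2\gamma-\gamma^2)n}$. Equation (24) confirms their saturation value $K^2/[2(2\gamma-\gamma^2)]$ and also gives the transient when $\gamma$ is not small.

## IV. The dissipative Caputo fractional standard map

### A. Average action

We first estimate the kernel. The subtracted term in Eq. (22) is at most $\gamma m^\beta/\beta$. Thus $|g_m|\le Cm^{\beta-1}$ for $m\le1/\gamma$, and $g_m\ge cm^{\beta-1}$ for $m\le\beta/(2\gamma)$. For the tail, write
$$\Gamma(\beta)g_m=q^{m-1}m^{\beta-1}-\gamma\sum_{l<m}q^{m-1-l}\big(l^{\beta-1}-m^{\beta-1}\big).$$
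For $l\ge m/2$, use $l^{\beta-1}-m^{\beta-1}\le C(m-l)m^{\beta-2}$. The terms with $l<m/2$ total at most $C\gamma m^\beta e^{-\gamma m/2}$. Together with $\gamma mq^{m-1}\le1$, this gives $|g_m|\le Cm^{\beta-2}/\gamma$.

These bounds and $g_1=1/\Gamma(\beta)$ imply
$$G_n\le Cn_\gamma^\beta,\qquad \Sigma_n\ge cn_\gamma^{2\beta-1},\qquad 1-\frac{\Sigma_n}{\Sigma_\infty}\le C(\gamma n)^{2\alpha-5},\tag{25}$$
the last for $\gamma>0$. In particular,
$$\langle I_n\rangle_{\rm dC}=(1-\gamma)^nI_0+O\big(K^{1/2}n_\gamma^{\alpha-1}\big).$$

### B. Average squared action

Theorem 2 gives the expression left open in Ref. [6]:
$$\langle I_n^2\rangle_{\rm dC}=\Bigg\{(1-\gamma)^{2n}I_0^2+\frac{K^2}{2\Gamma(\alpha-1)^2}\sum_{m=1}^n\Big[m^{\alpha-2}-\gamma\sum_{l=1}^{m-1}(1-\gamma)^{m-1-l}\,l^{\alpha-2}\Big]^2\Bigg\}\big(1+O(\varepsilon)\big).\tag{26}$$
Equation (25) gives $G_n^2/\Sigma_n\le Cn_\gamma$, so $\varepsilon$ is as in cases (i) and (ii) of Sec. III B. Within those ranges of validity, Eq. (26) has the following consequences.

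**(i) Saturation.** By Eq. (25), for $\gamma n\gg1$ the second term approaches $I^2_{\text{SAT-C}}=K^2\Sigma_\infty/2$. The generating function of $\Gamma(\beta)g_m$ is $(1-z)\operatorname{Li}_{2-\alpha}(z)/(1-qz)$, where $\operatorname{Li}$ is the polylogarithm. Parseval's identity gives
$$I^2_{\text{SAT-C}}=\frac{K^2}{2\pi\Gamma(\alpha-1)^2}\int_0^\pi\frac{4\sin^2(\omega/2)\,|\operatorname{Li}_{2-\alpha}(e^{i\omega})|^2}{\gamma^2+4(1-\gamma)\sin^2(\omega/2)}\,d\omega.\tag{27}$$

**(ii) A transition at $\alpha=3/2$.** As $\gamma\to0$,
$$\frac{I^2_{\text{SAT-C}}}{K^2}\sim\begin{cases}\dfrac{\zeta(4-2\alpha)}{2\Gamma(\alpha-1)^2},&1<\alpha<3/2,\\[3mm]\dfrac{\ln(1/\gamma)}{2\pi},&\alpha=3/2,\\[3mm]\dfrac{\gamma^{3-2\alpha}}{4\cos\pi\alpha},&3/2<\alpha<2.\end{cases}\tag{28}$$
To prove this, use the standard expansion $|\operatorname{Li}_{2-\alpha}(e^{i\omega})|=\Gamma(\beta)\omega^{-\beta}+O(1)$. For $\alpha<3/2$ its square is integrable, and dominated convergence in Eq. (27) gives the first line. For $\alpha=3/2$ its square is $\pi/\omega+O(\omega^{-1/2})$, so the integral equals $\pi\ln(1/\gamma)+O(1)$. For $\alpha>3/2$, substitute $\omega=\gamma x$ and use dominated convergence with
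$$\int_0^\infty\frac{x^{2-2\beta}}{1+x^2}\,dx=\frac{\pi}{2\cos\pi\alpha}.$$

With the sign convention $I_{\text{SAT-C}}\propto K\gamma^{-\delta}$, the exponent is therefore
$$\delta=\max(0,\alpha-3/2).\tag{29}$$
At $\alpha=1.9$ this gives $0.4$, close to the value $0.39$ of the fit in Ref. [6]. The exponential form of that fit is not the asymptotic law. For $\alpha<3/2$ the saturation value stays bounded as the dissipation vanishes.

**(iii) The undamped map.** At $\gamma=0$, the expression in braces in Eq. (26) is
$$I_0^2+\frac{K^2}{2\Gamma(\alpha-1)^2}\sum_{m=1}^nm^{2\alpha-4}.$$
The growth exponent fitted in Ref. [9] is thus $\max(0,2\alpha-3)$. Power-law subdiffusion requires $\alpha>3/2$, and the growth is logarithmic at $\alpha=3/2$.

## V. Discussion and conclusions

We have proved that the phases of both fractional maps behave as independent uniform variables up to any polynomial time in $K$, with only the initial phase chosen at random. The error bounds do not accumulate over that range of times. This turns the Riemann–Liouville estimate of Ref. [6] into a theorem, supplies the missing Caputo formula (26), and replaces the fitted saturation exponent by Eq. (29).

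For Diophantine $\alpha$, Theorem 2 also gives a Gaussian law for the action as $K\to\infty$ and $n_\gamma\to\infty$ with $n\le K^A$. This holds for map (1) at all such orders, and for map (2) when $\alpha\ge3/2$.

The condition $\alpha<2$ enters through the infinite support of $\sigma$ in Lemma 1. At $\alpha=2$ this measure vanishes, and correlations of order $K^{-1/2}$ persist. For example, the CSM with its invariant area measure has $\langle e^{i(\theta_{n+1}-2\theta_n+\theta_{n-1})}\rangle=J_0(K)$ at all times. Theorem 1(b) shows that fractional memory removes such Rechester–White terms to every order in $1/K$.

The results have three limitations. The constants are not explicit, so the error bounds do not certify a particular value of $K$. For a possible null set of orders we prove only Theorem 1(a) and Eq. (23). Finally, saturation here means a plateau lasting up to any prescribed power of $K$. The limit $n\to\infty$ at fixed $K$, where rare capture by attracting orbits may matter, remains open.

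## References

[1] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[2] V. E. Tarasov and G. M. Zaslavsky, J. Phys. A **41**, 435101 (2008).

[3] M. Edelman and V. E. Tarasov, Phys. Lett. A **374**, 279 (2009).

[4] M. Edelman, Commun. Nonlinear Sci. Numer. Simul. **16**, 4573 (2011).

[5] V. E. Tarasov and M. Edelman, Chaos **20**, 023127 (2010).

[6] J. A. Méndez-Bermúdez and R. Aguilar-Sánchez, *Dissipative fractional standard maps: Riemann-Liouville and Caputo*, arXiv:2408.04861.

[7] J. A. Méndez-Bermúdez, J. A. de Oliveira and E. D. Leonel, Phys. Lett. A **380**, 1959 (2016).

[8] J. A. Méndez-Bermúdez, R. Aguilar-Sánchez, J. M. Sigarreta and E. D. Leonel, Phys. Rev. E **109**, 034214 (2024).

[9] J. A. Méndez-Bermúdez and R. Aguilar-Sánchez, *Tunable subdiffusion in the Caputo fractional standard map*, arXiv:2403.10752.

[10] A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980); A. B. Rechester, M. N. Rosenbluth and R. B. White, Phys. Rev. A **23**, 2664 (1981).

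[11] A. Blumenthal, J. De Simoi and K. Zhang, *Diffusion limit for a slow-fast standard map*, Commun. Math. Phys. **374**, 187 (2020).

[12] A. Blumenthal, J. Xue and L.-S. Young, Commun. Math. Phys. **359**, 347 (2018).

[13] OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint (2026); S. Slijepčević, *Positivity of metric entropy of the standard map at large parameters*, arXiv:2611.09361.

[14] M. Tsujii, Nonlinearity **14**, 1011 (2001); A. Avila, S. Gouëzel and M. Tsujii, *Smoothness of solenoidal attractors*, arXiv:math/0503144.

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] B. J. Birch, Proc. R. Soc. London A **265**, 245 (1962).

[17] T. Kaluza, Math. Z. **28**, 161 (1928).

[18] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII. The form used is as follows. If $|\varphi^{(j)}|\ge\lambda$ on an interval, with $\varphi'$ monotone when $j=1$, then $|\int u\,e^{i\varphi}|\le C_j\lambda^{-1/j}(\sup|u|+\int|u'|)$.
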